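\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assm}[theorem]{Assumption}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Sampling without the collective variable:\\ An exponential quantum speedup for umbrella sampling}
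\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Umbrella sampling overcomes free energy barriers by biasing a collective variable (CV) that the user must supply. We ask whether it is enough that a good CV \emph{exists}. Consider a reversible Markov chain with a low-dimensional CV that moves polynomially slowly compared with the mixing of its fibers, and suppose that the CV is known only on one small patch. We show that a quantum walk started in the patch samples any umbrella window, or the flat-histogram distribution, in polynomial time. It applies no bias and never evaluates the CV outside the patch. In particular it finds every mode, and it samples the Gibbs measure when the free energy profile is known; it does not compute an unknown profile. For a scalar CV and only a constant separation of time scales, the walk still crosses a barrier of height $B$ in time $e^{\varepsilon B}$, where $\varepsilon\to0$ as the separation grows. Classical algorithms need $e^{\Omega(B)}$ evaluations of the energy for these tasks, however strong the separation.
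\end{abstract}

\tableofcontents

\section{Introduction}

Many computations in statistical physics, chemistry and Bayesian inference begin by sampling a distribution $\pi\propto e^{-V}$ on a large state space. A local Markov chain does this well inside a metastable basin, but needs about $e^{B}$ steps to cross a free energy barrier of height $B$. The standard remedy is to find a collective variable (CV), a low-dimensional map $\theta$ that carries the slow motion, and to bias the chain along it \cite{HLS22}. Finding $\theta$ is often the hardest part: learning it requires samples of the transition, and producing those samples requires $\theta$.

This paper asks whether the CV has to be known. The answer depends on the model of computation. A quantum walk can use a slow CV that nobody has identified, and under a polynomial separation of time scales it crosses the barriers along that CV in polynomial time. No classical algorithm can do this in general. We first place these results among earlier work.

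\paragraph{Umbrella sampling.}
Umbrella sampling \cite{TV77} has two stages. The first samples from \emph{windows}, which are copies of $\pi$ localized near chosen values of $\theta$. The second weighs the windows against one another, for example by solving an eigenvector problem \cite{TVWD16}. Lee, Santana-Gijzen and Weare \cite{LSW26} recently proved that if the fibers of $\theta$ satisfy a log-Sobolev inequality, then the method estimates expectations to small relative error, at polynomial cost for fixed CV dimension. Their algorithm evaluates $\theta$ at every step, since this is what holds the chain in a window on top of a barrier. We carry out the first stage without those evaluations.

\paragraph{Sampling with advice.}
Without side information, even nearly bimodal targets require exponentially many evaluations of $V$ \cite{GLR18}. The forms of advice that have been studied include samples from the target, a warm start in each mode \cite{LS25}, and a CV, which \cite{LSW26} regard as especially weak. We use much less: the CV on a single small patch, together with quantum samples from that patch. One might hope to extend such local knowledge step by step from short trajectories, as some practical methods do \cite{CCC17}. Our lower bound shows that no classical method of this kind works under time-scale separation alone.

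\paragraph{Quantum speedups for Markov chains.}
General quantum speedups for reversible chains are quadratic \cite{Sze04}, and so is the speedup for Langevin dynamics obtained from the Witten Laplacian \cite{LDCL25}. The cost therefore remains exponential in the barrier height. The separation for continuous Gibbs sampling proved in \cite{OSH26} is also quadratic. The Schr\"odinger form of the Fokker--Planck operator has been used to propose moves between basins \cite{Maz21} and to estimate reactive fluxes to additive error \cite{KAMW26}, and ballistic spreading of quantum walks on lattices is well understood \cite{AM24}.

Exponential speedups are known for specially built graphs, starting with the welded trees of Childs et al.\ \cite{CCD03}. Related constructions give separations for adiabatic computation and optimization \cite{GHV21,LWWZ25}. The closest work to ours is that of Balasubramanian, Li and Harrow \cite{BLH23}. They reach an exit vertex in hierarchical graphs that have an equitable partition into layers, or that are sparsifications of such graphs. They show that localization can destroy the speedup, and they list applications to sampling among their open problems. Our upper bounds replace the equitable partition by the kind of analytic hypothesis used for CVs, and they allow an arbitrary smooth free energy. To our knowledge, they are the first results to derive a superpolynomial quantum speedup from metastability and time-scale separation alone.

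\subsection{Problem Statement \& Assumptions}

Let $P$ be an irreducible Markov kernel on a finite set $\Omega$, reversible with respect to $\pi\propto e^{-V}$. We let one unit of time consist of $\nu$ steps, and write
\[
\cL=\nu(P-I),\qquad \langle f,g\rangle=\pi[\bar fg],\qquad
\cE(f)=-\langle f,\cL f\rangle=\frac\nu2\sum_{x,x'}\pi(x)P(x,x')|f(x')-f(x)|^2 .
\]
Norms of functions on $\Omega$ are taken in $L^2(\pi)$. A CV is a map $\theta:\Omega\to\R^d$. Its local drift and local diffusivity are
\[
b=\cL\theta,\qquad \Gamma(x)=\frac\nu2\sum_{x'}P(x,x')\,(\theta(x')-\theta(x))^{\otimes2}.
\]
The region to be explored is a compact subset $\cA$ of the closed unit ball of $\R^d$, star-shaped about $0$.

Averaging $b$ and $\Gamma$ over the fibers of $\theta$ gives the \emph{effective dynamics} \cite{LL10}. It is described by a free energy $A$ and a diffusion matrix $a$, and its generator is
\[
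\bL g=e^{A}\,\nabla\cdot(e^{-A}a\nabla g)=a:\nabla^2g+\bar b\cdot\nabla g,\qquad \bar b=\nabla\cdot a-a\nabla A .
\]

\begin{assm}[Regularity of the effective dynamics]\label{a:reg}
We have $A\in C^3(\R^d)$, and $a$ is a bounded $C^1$ field of positive semidefinite symmetric matrices. For some $B\ge1$,
\[
|\nabla^jA|\le B^j\quad(j=1,2,3),\qquad |\nabla a|\le B,\qquad a(z)z=z\quad\text{for }z\in\cA .
\]
\end{assm}

Barriers can thus have height of order $B$. The condition $a(z)z=z$ is a choice of coordinates. It holds if $a=I$. By the Gauss lemma, it holds for any smooth positive definite $a$ in normal coordinates of the metric $a^{-1}$, which cover everything except the cut locus of $0$. It also fixes the unit of time: $\nu$ is roughly the number of steps the chain would need to cross $\cA$ if there were no barriers.

Next we say what it means for $\theta$ to be slow. As $\Omega$ is finite, we replace fibers by thin cells. Partition $\R^d$ into congruent cubes of diameter at most $\delta$. For a cube $Q$, put
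\[
\Sigma_Q=\theta^{-1}(Q),\qquad \pi_Q=\pi(\,\cdot\mid\Sigma_Q),\qquad
\cE_Q(f)=\frac\nu2\sum_{x,x'\in\Sigma_Q}\pi_Q(x)P(x,x')|f(x')-f(x)|^2 .
\]
Note that $\sum_Q\pi(\Sigma_Q)\cE_Q(f)\le\cE(f)$.

\begin{assm}[Slow collective variable]\label{a:slow}
We have $\delta\le1/(2B)$, and $|\theta(x')-\theta(x)|\le\delta$ whenever $P(x,x')>0$. There is $\tau>0$ such that the following hold for every cube $Q$ within distance $\delta$ of $\cA$.
\begin{enumerate}
\item (Averages) For all $z\in Q$,
\[
\Bigl|\frac{\pi(\Sigma_Q)}{|Q|e^{-A(z)}}-1\Bigr|\le B\delta,\qquad |\pi_Q[\Gamma]-a(z)|\le B\delta,\qquad |\pi_Q[b]-\bar b(z)|\le B^2\delta .
\]
\item (Fast fibers) $\Var_{\pi_Q}(f)\le\tau\,\cE_Q(f)$ for all $f$, and $\theta$ varies by at most $\sqrt\tau$ on $\Sigma_Q$.
\item (Weak coupling) $\tau\,\pi_Q\bigl[|b-\pi_Q[b]|^2\bigr]\le B^2\delta^2$ and $\tau\,\pi_Q\bigl[|\Gamma-\pi_Q[\Gamma]|^2\bigr]\le\delta^2$.
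\end{enumerate}
We say that the coupling is \emph{uniformly} weak if item 3 holds with the maximum over $\Sigma_Q$ in place of the outer average.
\end{assm}

Item 1 says that $A$ and $a$ describe the chain at resolution $\delta$. Items 2 and 3 allow $b$ and $\Gamma$ to fluctuate strongly within a cell, provided that the cell mixes fast enough. If $b/B$ and $\Gamma$ are bounded, item 3 holds with $\delta$ of order $\sqrt\tau$. So $1/\delta^2$ plays the role of the ratio of slow to fast time scales. Remark~\ref{r:langevin} compares these conditions with those of \cite{LSW26}.

Fix a nonnegative profile $\chi\in C^3(\R^d)$, supported in the unit ball, with $\int\chi^2=1$. Put $\chi_{y,r}(z)=r^{-d/2}\chi((z-y)/r)$. A \emph{window} is a pair $(y,r)$ with $0<r\le1$ and $\operatorname{supp}\chi_{y,r}\subseteq\cA$. Its umbrella distribution and its flattened distribution are
\[
\pi_{y,r}\propto\pi\cdot\chi_{y,r}(\theta)^2,\qquad \pi^\flat_{y,r}\propto\pi\cdot e^{A(\theta)}\chi_{y,r}(\theta)^2 .
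\]
For $r\ll1/B$ the two nearly agree. For $r=1$, the second is the flat-histogram distribution that a perfect bias would produce: $\theta$ has density close to $\chi_{y,1}^2$, whatever the barriers.

Throughout, $c$, $C$ and the constants in $\lesssim$ and $O(\cdot)$ depend only on $d$, $\sup|a|$ and $\|\chi\|_{C^3}$.

\subsection{Algorithm}

A \emph{walk query} is a use of a unitary $O_P$ with $O_P|x\rangle|0\rangle=|x\rangle\sum_{x'}\sqrt{P(x,x')}\,|x'\rangle$, or of its inverse or controlled version. This is the usual quantum form of one step of the chain \cite{Sze04}. The Hamiltonian of the chain is
\[
H=\nu(I-D),\qquad D(x,x')=\sqrt{P(x,x')P(x',x)} .
\]
We identify $f\in L^2(\pi)$ with the vector $\sum_x\sqrt{\pi(x)}f(x)|x\rangle$. By reversibility, $e^{-itH}$ then becomes $e^{it\cL}$.

\emph{Local advice of radius $\rho$} is the ability to evaluate $\theta$ on the patch $\{|\theta|\le\rho\}$, and to prepare the quantum sample $\sum_x\sqrt{\pi_{y,r}(x)}\,|x\rangle$ of any window supported in the patch. Nothing is given about $\theta$ elsewhere.

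\begin{algorithm}[ht]
\caption{Quantum umbrella sampling}\label{alg:main}
\begin{algorithmic}[1]
\Require A window $(y,r)$, local advice of radius $\rho<1$, and a speed $v$.
\Ensure An approximate sample from $\pi^\flat_{y,r}$.
\State Prepare the quantum sample of the miniature window $(\rho y,\rho r)$, which lies in the patch.
\State Multiply each basis state $|x\rangle$ by $\exp\bigl(iv|\theta(x)|^2/(4\rho)\bigr)$.
\State Apply $e^{-iTH}$ with $T=(1-\rho)/v$.
\State Measure $x$ and return it.
\end{algorithmic}
\end{algorithm}

The phase in step 2 acts as a diverging lens. The unbiased quantum walk then magnifies the miniature window to full size.

\subsection{Main theorem}

\begin{theorem}[Umbrella sampling without the CV]\label{t:main}
Let Assumptions \ref{a:reg} and \ref{a:slow} hold. Let $(y,r)$ be a window, let $\epsilon,\rho\in(0,1)$, and put $K=B^2+1/(\rho r^2)$. Suppose that
\[
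\rho r\le c\,\epsilon/B\qquad\text{and}\qquad\delta\le c\,\epsilon^4/K^2 .
\]
Then the output of Algorithm \ref{alg:main} with $v=CK/\epsilon$ is within total variation distance $\epsilon$ of $\pi^\flat_{y,r}$. The algorithm uses one quantum sample from the patch, two evaluations of $\theta$ on the patch, and $O\bigl(1+\nu\epsilon/K+\log(1/\epsilon)\bigr)$ walk queries.
\end{theorem}

Nothing in the theorem depends on the size of $\Omega$, the spectral gap of $P$, or the probability of the window. The assumptions are needed only along the way to the window, since $\cA$ may be taken to be the cone from $0$ over $\operatorname{supp}\chi_{y,r}$.

\begin{corollary}\label{c:main}
Let Assumptions \ref{a:reg} and \ref{a:slow} hold with $\cA$ the unit ball. Let $\epsilon\in(0,1)$, and suppose that $\pi(|\theta|\le1/2)\ge1-\epsilon$ and $\delta\le c\,\epsilon^{10}B^{-6}$. Given local advice of radius $\epsilon/(2B)$, each of the following takes $O(1+\nu+\log(1/\epsilon))$ walk queries.
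\begin{enumerate}
\item (Every window) For any $|y|\le3/4$ and $r=c\,\epsilon/B$, sample from $\pi_{y,r}$ with error $O(\epsilon)$.
\item (Every mode) Sample from a distribution that gives each set $M\subseteq\Omega$ probability at least $cB^{-d}(\pi(M)-\epsilon)-\epsilon$.
\item (Gibbs sampling) If $A$ is known up to an additive constant, sample from $\pi$ with error $O(\epsilon)$.
\end{enumerate}
\end{corollary}

For fixed $d$ and inverse polynomial $\epsilon$, item 2 turns the existence of a CV into a warm start in every mode of inverse polynomial mass.

Theorem~\ref{t:main} needs a separation of time scales that is polynomial in $B$. The next theorem shows that a constant separation already gives a speedup, and that its degree is unbounded.

\begin{theorem}[Constant separation]\label{t:const}
Let Assumptions \ref{a:reg} and \ref{a:slow} hold with $d=1$, $\cA=[-1,1]$ and uniformly weak coupling. Suppose that $\pi(\theta\in\cA)\ge e^{-B}$ and that $\eta=B\delta$ lies in $[1/B,c]$. Start from the quantum sample of $\pi(\,\cdot\mid|\theta|\le1/B)$, apply $e^{-itH}$ for an exponentially distributed time $t$ of mean $1$, and measure. Then
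\[
\Pr[\theta(x)>1/2]\ \ge\ \exp\bigl(-C\eta^{1/3}B\bigr).
\]
Here $c$ and $C$ are absolute, and one trial takes $O(\nu+B)$ walk queries in expectation.
\end{theorem}

Finally, classical algorithms can match neither result. In the next theorem the moves of the chain are public, and the only oracle is the energy.

\begin{theorem}[Classical lower bound]\label{t:lower}
There is an absolute constant $C_0$ with the following property. Let $n\ge1$ be an integer, let $B=C_0n$, and let $L\ge2B$ be a multiple of $8$. There are a fixed set of moves on strings of length $O(n+\log L)$, and a distribution over energies $V$ with values in $\R\cup\{\infty\}$, such that the following hold.
\begin{enumerate}
\item For each $V$, the resulting chain on $\Omega=\{V<\infty\}$ satisfies Assumptions \ref{a:reg} and \ref{a:slow} with $d=1$, $\cA=[-1,1]$, $\delta=1/L$, $\nu=\poly(L)$ and uniformly weak coupling. The free energy $A$ is explicit and the same for all $V$, and $\pi(3/8\le\theta\le1/2)\ge1-O(e^{-n})$.
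\item Walk queries and local advice of radius $1/8$ can be implemented with $O(L)$ quantum queries to $V$ each.
\item A classical algorithm that evaluates $V$ at most $q\ge1$ times outputs a state with $\theta\ge3/8$ with probability $O(qe^{-n})$.
\end{enumerate}
\end{theorem}

Take $L$ to be a suitable polynomial in $n$. Then sampling $\pi$ to a small constant error takes $\poly(n)$ quantum queries by Corollary~\ref{c:main}, but $\Omega(e^n)$ classical queries. Take $L\approx B/\eta$ with $\eta$ a small constant. Then reaching $\{\theta>1/2\}$ takes $\exp(O(\eta^{1/3}n))$ quantum queries by Theorem~\ref{t:const}, but $\Omega(e^n)$ classical queries.

\paragraph{Theory vs.\ practice.} Three limitations should be kept in mind.
\begin{enumerate}
\item \textbf{Weights.} We sample the windows, but do not weigh them. Their mean energies can be estimated from the samples, so what is missing is the entropy of the fibers. We do not know whether a quantum algorithm can compute it without the CV. In particular, we do not recover the relative-error estimates of \cite{LSW26}.
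\item \textbf{Separation.} We assume that the CV is slow, which \cite{LSW26} do not need. Some such assumption is unavoidable. On $\{0,1\}^n$, let $V$ be a deep radial well of radius $n/4$ about a hidden point, and zero elsewhere. The distance to that point is a CV whose cells mix in polynomial time, yet finding the well takes $e^{\Omega(n)}$ quantum queries by the hybrid argument \cite{BBBV97}. We have not optimized our exponents.
\item \textbf{Hard instances.} The upper bounds hold for every chain in the class, while the lower bound is a worst-case statement about queries. The CV of a particular physical system may well be learnable classically.
\end{enumerate}

\section{Proof overview}

\paragraph{Removing the free energy.}
A standard change of variables gives
\begin{equation}\label{e:gst}
\bL(e^{A/2}w)=e^{A/2}\bigl(\nabla\cdot(a\nabla w)-Ww\bigr),\qquad W=\tfrac14\nabla A\cdot a\nabla A-\tfrac12\nabla\cdot(a\nabla A).
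\end{equation}
The potential $W$ contains only derivatives of $A$, so $|W|\lesssim B^2$. Under the heat equation, the factor $e^{A/2}$ is what makes barriers costly. Under the Schr\"odinger equation it cancels against $\pi$ when we measure, and a wave of speed $v\gg B^2$ crosses $\cA$ before $W$ has any effect. In Section~\ref{s:transport} we write down such a wave by geometric optics.

\paragraph{Averaging over the fibers.}
The true walk evolves under $\cL$, not $\bL$. In Section~\ref{s:avg} we bound the difference in a weak norm, using the Poincar\'e inequality on the cells. The weak norm suffices because the Schr\"odinger evolution conserves $\cE$. This is a form of the Born--Oppenheimer approximation \cite{Teu03}.

\paragraph{Constant separation.}
When $B\delta$ is a constant, these errors add up and the wave may scatter. We must then rule out cancellation, which is the localization phenomenon of \cite{BLH23}. In Section~\ref{s:const} we study the resolvent $(\kappa^2-\cL)^{-1}$. For real $\kappa$ it is positive, so nothing cancels, and we bound it from below by testing a small power of it, as in Moser's method. For complex $\kappa$ we prove an upper bound by the Combes--Thomas method \cite{CT73}. The two exponents nearly match. The two-constants theorem then forces the resolvent to be large near the spectrum, so the walk must get through.

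\paragraph{Classical lower bound.}
In Section~\ref{s:lower} we put an entropic well between two energetic wells, and make it locally featureless. The construction adapts the layered random graphs of \cite{CCD03,BLH23}. We add fast mixing within layers, and compile the graph oracle into an energy oracle. A different compilation of this kind appears in \cite{LWWZ25}.

\section{Averaging over the Fibers}\label{s:avg}

Assumptions \ref{a:reg} and \ref{a:slow} are in force in Sections \ref{s:avg}--\ref{s:const}. For $g\in C^3(\R^d;\mathbb C)$, define the averaging error
\[
h_g=\cL(g\circ\theta)-(\bL g)\circ\theta .
\]

\subsection{Main Result}

\begin{proposition}\label{p:avg}
Let $q\ge\max\{B,1/s\}$ and $q\delta\le1$. Let $g$ be supported in the intersection of $\cA$ with a ball of radius $s$, and suppose that $|\nabla^jg|\lesssim q^js^{-d/2}e^{A/2}$ for $0\le j\le3$. Then
\begin{equation}\label{e:norms}
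\|g\circ\theta\|\lesssim1,\qquad
\Bigl|\,\|g\circ\theta\|^2-\int|g|^2e^{-A}\Bigr|\lesssim q\delta,\qquad
\cE(g\circ\theta)\lesssim q^2,
\end{equation}
and for every $f:\Omega\to\mathbb C$,
\begin{equation}\label{e:weak}
|\langle f,h_g\rangle|\lesssim\delta q^2\bigl(q\|f\|+\cE(f)^{1/2}\bigr).
\end{equation}
The first bound in \eqref{e:norms} needs the hypothesis on $g$ only for $j=0$.
\end{proposition}

\subsection{The Error on One Cell}

We include a weight $\omega$ for use in Section~\ref{s:const}.

\begin{lem}\label{l:cell}
Let $q\ge B$ and $q\delta\le1$, and let $Q$ be within distance $\delta$ of $\cA$. Suppose that $|\nabla^jg|\lesssim q^jm$ for $1\le j\le3$ at all points within distance $\delta$ of $Q$. Suppose also that $|\omega|\lesssim1$ and $|\nabla\omega|\lesssim q$ on $Q$. Then $\omega(\theta)h_g=h_1+h_2$ on $\Sigma_Q$, where
\[
\max|h_1|+|\pi_Q[h_2]|\lesssim\delta q^3m,\qquad \sqrt\tau\,\pi_Q[|h_2|^2]^{1/2}\lesssim\delta q^2m .
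\]
If the coupling is uniformly weak, then also $\sqrt\tau\max|h_2|\lesssim\delta q^2m$.
\end{lem}

\begin{proof}
Steps have length at most $\delta$, so Taylor's theorem gives
\[
\cL(g\circ\theta)=b\cdot\nabla g(\theta)+\Gamma:\nabla^2g(\theta)+\varsigma\tr\Gamma,\qquad|\varsigma|\lesssim\delta q^3m .
\]
Put $b'=b-\pi_Q[b]$ and $\Gamma'=\Gamma-\pi_Q[\Gamma]$. With all functions on $\R^d$ evaluated at $\theta(x)$, set
\begin{align*}
h_1&=\omega\bigl[(\pi_Q[b]-\bar b)\cdot\nabla g+(\pi_Q[\Gamma]-a):\nabla^2g+\varsigma\tr\pi_Q[\Gamma]\bigr],\\
h_2&=\omega\bigl[b'\cdot\nabla g+\Gamma':\nabla^2g+\varsigma\tr\Gamma'\bigr].
\end{align*}
Item 1 of Assumption~\ref{a:slow} gives $\tr\pi_Q[\Gamma]\lesssim1$ and the bound on $h_1$. Since $|h_2|\lesssim m(q|b'|+q^2|\Gamma'|)$, item 3 gives both bounds on the size of $h_2$.

It remains to bound $\pi_Q[h_2]$. The functions $b'$ and $\Gamma'$ have mean zero. By item 2, their coefficients $\omega\nabla g$ and $\omega\nabla^2g$ vary on $\Sigma_Q$ by $O(\sqrt\tau q^2m)$ and $O(\sqrt\tau q^3m)$. By item 3, the first two terms of $h_2$ therefore have mean $O(\delta q^3m)$. So does the third, because $\tr\Gamma\ge0$ implies $\pi_Q[|\tr\Gamma'|]\le2\tr\pi_Q[\Gamma]\lesssim1$.
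\end{proof}

\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Proposition~\ref{p:avg}]
All sums below run over the cubes within distance $\delta$ of $\operatorname{supp}g$. On the other cells, $g\circ\theta$ and $h_g$ vanish, and no step changes $g\circ\theta$.

Let $z_Q$ be the center of $Q$ and put $m_Q=s^{-d/2}e^{A(z_Q)/2}$. Since $B\delta\le1$, we have $|\nabla^jg|\lesssim q^jm_Q$ within distance $\delta$ of $Q$. The cubes lie in a ball of radius $s+2\delta\le3s$, so item 1 of Assumption~\ref{a:slow} gives
\begin{equation}\label{e:mass}
\sum_Q\pi(\Sigma_Q)m_Q^2\lesssim s^{-d}\sum_Q|Q|\lesssim1 .
\end{equation}
This proves the first bound in \eqref{e:norms}. The second follows because $|g|^2$ varies by $O(q\delta m_Q^2)$ on $Q$, and $\pi(\Sigma_Q)=(1+O(B\delta))\int_Qe^{-A}$. The third follows from
\[
\cE(g\circ\theta)\lesssim\sum_Q\pi(\Sigma_Q)\,q^2m_Q^2\tr\pi_Q[\Gamma].
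\]

Now apply Lemma~\ref{l:cell} with $\omega=1$. Write $\pi_Q[\bar fh_2]$ as the product of the means plus a covariance, and bound the covariance by the Poincar\'e inequality. This gives
\[
|\pi_Q[\bar fh_g]|\lesssim\delta q^2m_Q\bigl(q\,\pi_Q[|f|^2]^{1/2}+\cE_Q(f)^{1/2}\bigr).
\]
Multiply by $\pi(\Sigma_Q)$ and sum. Cauchy--Schwarz and \eqref{e:mass} give \eqref{e:weak}.
\end{proof}

\section{Transport of Windows}\label{s:transport}

Fix a window $(y,r)$, and let $\rho$ and $K$ be as in Theorem~\ref{t:main}. For $0\le t\le T=(1-\rho)/v$, put $\lambda=\rho+vt\in[\rho,1]$ and
\[
\alpha_t(z)=\chi_{\lambda y,\lambda r}(z)=\lambda^{-d/2}\chi_{y,r}(z/\lambda),\qquad
\Phi_t(z)=\frac{v|z|^2}{4\lambda},\qquad
g_t=e^{A/2}\alpha_te^{i\Phi_t},\qquad G_t=g_t\circ\theta .
\]

\subsection{Main Result}

\begin{proposition}\label{p:transport}
If $v\ge K$ and $v\delta\le1$, then $\|G_t\|^2=1+O(v\delta)$ for all $t\in[0,T]$, and
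\[
\|e^{iT\cL}G_0-G_T\|\lesssim K/v+v\sqrt\delta .
\]
\end{proposition}

\subsection{The Effective Wave}

\begin{lem}\label{l:wave}
If $v\ge K$, then $g_t$ satisfies the hypotheses on $g$ in Proposition~\ref{p:avg}, with $s=\lambda r$ and $q=v$. Moreover, $R_t=\partial_tg_t-i\bL g_t$ is supported in $\operatorname{supp}\alpha_t$, and
\[
|R_t|\lesssim\bigl(B^2+(\lambda r)^{-2}\bigr)(\lambda r)^{-d/2}e^{A/2}.
\]
\end{lem}

\begin{proof}
The support of $\alpha_t$ lies in the ball of radius $\lambda r$ about $\lambda y$. It also lies in $\lambda\cA$, which is contained in $\cA$ and in $\{|z|\le\lambda\}$. We have $v\ge B$ and $v\ge1/(\lambda r)$. On the support,
\[
|\nabla^j\alpha_t|\lesssim(\lambda r)^{-d/2-j},\qquad|\nabla\Phi_t|\le v,\qquad|\nabla^2\Phi_t|\lesssim v/\lambda\le v^2,\qquad\nabla^3\Phi_t=0 .
\]
The first claim follows from the Leibniz rule.

By \eqref{e:gst}, and dropping the subscript $t$,
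\begin{align*}
e^{-A/2-i\Phi}R={}&\bigl[\partial_t\alpha+2a\nabla\Phi\cdot\nabla\alpha+\alpha\,\nabla\cdot(a\nabla\Phi)\bigr]
+i\alpha\bigl[\partial_t\Phi+\nabla\Phi\cdot a\nabla\Phi\bigr]\\
&+i\bigl[W\alpha-\nabla\cdot(a\nabla\alpha)\bigr].
\end{align*}
Since $a(z)z=z$ on $\cA$, we have $a\nabla\Phi=\nabla\Phi=vz/(2\lambda)$ on the support. Also
\[
\partial_t\alpha=-\frac v\lambda\Bigl(z\cdot\nabla\alpha+\frac d2\alpha\Bigr),\qquad\partial_t\Phi=-\frac{v^2|z|^2}{4\lambda^2}.
\]
So the first two terms vanish. The third is bounded as claimed, because $|W|\lesssim B^2$ and $|\nabla a|\le B$.
\end{proof}

\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Proposition~\ref{p:transport}]
We have $\int|g_t|^2e^{-A}=1$, so the first claim follows from \eqref{e:norms}.

Put $f_t=G_t-e^{it\cL}G_0$. The group $e^{it\cL}$ preserves both the norm and $\cE$. Hence \eqref{e:norms} gives $\|f_t\|\lesssim1$ and $\cE(f_t)\lesssim v^2$ for all $t\le T$. By the definitions of $R_t$ and $h_{g_t}$,
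\[
\partial_tf_t=i\cL f_t+R_t\circ\theta-ih_{g_t}.
\]
The first term does not change the norm. By Lemma~\ref{l:wave} and the first bound in \eqref{e:norms}, we have $\|R_t\circ\theta\|\lesssim B^2+(\lambda r)^{-2}$. Together with \eqref{e:weak}, this gives
\[
\frac{d}{dt}\|f_t\|^2\lesssim\|f_t\|\bigl(B^2+(\lambda r)^{-2}\bigr)+\delta v^3 .
\]
Now $f_0=0$, $T\le1/v$, and $\int_0^T(\lambda r)^{-2}\,dt\le1/(v\rho r^2)$. So $m=\max_t\|f_t\|$ satisfies $m^2\lesssim mK/v+\delta v^2$, which implies $m\lesssim K/v+v\sqrt\delta$.
\end{proof}

\begin{rem}[Langevin dynamics]\label{r:langevin}\normalfont
Let $\cL=\Delta-\nabla V\cdot\nabla$ on a torus, and let $\theta$ be smooth and of full rank over a neighborhood of $\cA$. Then $\Gamma=\nabla\theta\,\nabla\theta^{\mathsf T}$. Use the fibers themselves as cells, let $e^{-A}$ be the density of $\theta_\#\pi$, and let $a=\mathbb E[\Gamma\mid\theta]$. Integration by parts gives $\mathbb E[b\mid\theta]=\bar b$, and the chain rule is exact. So $h_1=0$ and $h_2$ has mean zero on each fiber. Under Assumption~\ref{a:reg} and items 2 and 3 of Assumption~\ref{a:slow}, Propositions \ref{p:avg} and \ref{p:transport} therefore hold with the same proofs.

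For an orthogonal projection $\theta$ we have $\Gamma=I$. In the notation of \cite{LSW26}, one may then take $\tau=C_{LS}^{(\theta)}$ and $\delta=\sqrt d\,C_{LS}^{(\theta)}\Lambda/B$. We do not analyze the discretization needed to simulate this continuous evolution.
\end{rem}

\section{Barrier Crossing at Constant Separation}\label{s:const}

In this section the hypotheses of Theorem~\ref{t:const} hold, so $a=1$ on $[-1,1]$. Constants are absolute, and $\eta$ is small enough in terms of them. Put
\[
k=B\eta^{-1/3},\qquad E=B\eta^{1/3},\qquad\text{so that}\qquad\delta k^2=E,\quad\delta k^3=kE=B^2,\quad\delta k=\eta^{2/3}.
\]
Since $\eta\ge1/B$, the quantities $1$, $k/B$, $\log k$ and $\log(1/(\delta k))$ are all $O(E)$. Let
\[
S=\{|\theta|\le1/B\},\qquad\psi=\one_S/\sqrt{\pi(S)},\qquad F=\{\theta>1/2\}.
\]
Item 1 of Assumption~\ref{a:slow} and the hypothesis $\pi(\theta\in\cA)\ge e^{-B}$ give
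\begin{equation}\label{e:basic}
\pi(S)\gtrsim e^{-A(0)}/B,\qquad\pi\bigl[e^{A(\theta)}\one_{\theta\in\cA}\bigr]\lesssim1,\qquad\max_{\cA}A\lesssim B .
\end{equation}

\subsection{Main Result}

\begin{proposition}\label{p:cross}
$\displaystyle\int_0^\infty e^{-t}\,\|\one_Fe^{it\cL}\psi\|\,dt\ge e^{-CE}$.
\end{proposition}

\subsection{Lower Bound on the Real Axis}

\begin{lem}\label{l:real}
$\|\one_F(k^2-\cL)^{-1}\psi\|\ge e^{-k/2-CE}$.
\end{lem}

\begin{proof}
Let $f=(k^2-\cL)^{-1}\psi$. Then $f>0$ by irreducibility, and $\|f\|\le1$.

\emph{Step 1: an inequality for positive weights.} Let $G$ and $G_*$ be positive functions on $\Omega$, and write $f=G\zeta^4$ with $\zeta>0$. For any function $u$,
\[
\cL(Gu)(x)-u(x)\cL G(x)=\nu\sum_{x'}P(x,x')G(x')\bigl(u(x')-u(x)\bigr).
\]
Apply this with $u=\zeta^4$ and with $u=\zeta^2$. For positive numbers $\zeta$ and $\zeta'$ we have
\[
\zeta'^4-\zeta^4\ge2\zeta^2(\zeta'^2-\zeta^2)+\zeta^2(\zeta'-\zeta)^2 .
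\]
Using $\cL f=k^2f-\psi$ and dividing by $\zeta(x)^2$, we obtain at each $x$
\[
2\cL(G\zeta^2)-\zeta^2\cL G-k^2G\zeta^2+\frac\psi{\zeta^2}+\nu\sum_{x'}P(x,x')G(x')\bigl(\zeta(x')-\zeta(x)\bigr)^2\le0 .
\]
Multiply by $G_*$ and integrate. As $\cL$ is self-adjoint,
\begin{equation}\label{e:moser}
\pi\bigl[\zeta^2(2G\cL G_*-G_*\cL G-k^2GG_*)\bigr]+\pi\bigl[G_*\psi\zeta^{-2}\bigr]+\mathcal D\le0,
\end{equation}
where $\mathcal D=\nu\sum_{x,x'}\pi(x)P(x,x')G_*(x)G(x')(\zeta(x')-\zeta(x))^2$.

\emph{Step 2: the choice of weights.} Fix a smooth nondecreasing map $\iota:\R\to[-1,1]$ that is the identity on $[-3/4,3/4]$ and is constant on each side of $[-0.9,0.9]$. Let $j$ be smooth and nondecreasing, with $j(z)=z$ for $z\le1/2$, with $j\le1/2+1/k$, and with $|j^{(p)}|\lesssim k^{p-1}$ for $p=1,2,3$. Put $k_*=k+C_1E$, where $C_1$ is chosen below, and
\[
\phi=-k\iota+\tfrac12A\circ\iota,\qquad\phi_*=k_*\,j\circ\iota+\tfrac12A\circ\iota,\qquad G=e^{\phi\circ\theta},\qquad G_*=e^{\phi_*\circ\theta}.
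\]
For small $\eta$ we have $k_*\le2k$. The $p$th derivatives of $\phi$ and $\phi_*$ are then $O(k^p)$ for $p=1,2,3$, with constants independent of $C_1$.

If $\cL$ is replaced by $\bL$, the first term of \eqref{e:moser} becomes $\pi[\zeta^2GG_*\,\beta(\theta)]$, where
\[
\beta=2e^{-\phi_*}\bL e^{\phi_*}-e^{-\phi}\bL e^{\phi}-k^2 .
\]
We have $|\beta|\lesssim k^2$ everywhere. On the interval $I=[-3/4,1/2]$, identity \eqref{e:gst} gives
\[
\beta=2(k_*^2-k^2)-W\ge(4C_1-1)B^2 .
\]

The error made in this replacement is $\pi[\zeta^2h]$, with $h=2Gh_{e^{\phi_*}}-G_*h_{e^\phi}$. It involves only cubes within distance $\delta$ of $[-0.9,0.9]$. For such a cube, with center $z_Q$, put $m_Q=e^{(\phi+\phi_*)(z_Q)}$. Apply Lemma~\ref{l:cell} with $q=k$, $g=e^{\phi_*}$ and $\omega=e^{\phi-\phi(z_Q)}$, and again with $\phi$ and $\phi_*$ exchanged. Together with Lemma~\ref{l:cov}, this gives
\[
|\pi_Q[\zeta^2h]|\lesssim m_Q\Bigl(\delta k^3\,\pi_Q[\zeta^2]+\delta k^2\sqrt{\cE_Q(\zeta)\,\pi_Q[\zeta^2]}\Bigr).
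\]
For $x,x'\in\Sigma_Q$, the product $G_*(x)G(x')$ is within a constant factor of $m_Q$. In particular $\mathcal D\gtrsim\sum_Q\pi(\Sigma_Q)m_Q\cE_Q(\zeta)$. Since $\delta k^3=B^2$ and $\delta^2k^4\le B^2$, the AM--GM inequality gives
\[
|\pi[\zeta^2h]|\le\mathcal D+CB^2\,\pi[\zeta^2GG_*],
\]
with $C$ independent of $C_1$. Choose $C_1$ so that $4C_1-1-C\ge1$. Then \eqref{e:moser} yields
\begin{equation}\label{e:flux}
B^2\,\pi\bigl[\zeta^2GG_*\one_{\theta\in I}\bigr]+\pi\bigl[G_*\psi\zeta^{-2}\bigr]\lesssim k^2\,\pi\bigl[\zeta^2GG_*\one_{\theta\notin I}\bigr].
\end{equation}

\emph{Step 3: the two sides of \eqref{e:flux}.} Put $M=\sqrt G\,G_*$. Then $\zeta^2GG_*=\sqrt f\,M$, and
\[
\log M=k_*\,j(\iota(\theta))-\tfrac k2\iota(\theta)+\tfrac34A(\iota(\theta)).
\]
On $S$ we have $M\ge e^{3A(0)/4-CE}$. By AM--GM and \eqref{e:basic}, the left side of \eqref{e:flux} is at least
\[
2B\,\pi[\sqrt\psi\,M]\ge\pi(S)^{3/4}e^{3A(0)/4-CE}\ge e^{-C'E}.
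\]

On $\{\theta<-3/4\}$ we have $M\le e^{-3k/8+CB}$, and $\pi[\sqrt f]\le1$. As $k/B=\eta^{-1/3}$ is large, this region contributes less than half of the lower bound just obtained.

On $\{1/2<\theta\le3/4\}$ we have $M\le e^{k/4+CE}e^{3A(\theta)/4}$. On $\{\theta>3/4\}$ we have $M\le e^{k/8+CB}\le e^{k/4}$. By H\"older's inequality and \eqref{e:basic},
\[
\pi[\sqrt f\,M\one_F]\le\|\one_Ff\|^{1/2}\,\pi[M^{4/3}\one_F]^{3/4}\le\|\one_Ff\|^{1/2}e^{k/4+CE}.
\]
So \eqref{e:flux} gives $\|\one_Ff\|^{1/2}\ge e^{-k/4-CE}$.
\end{proof}

\subsection{Upper Bound in the Half-Plane}

\begin{lem}\label{l:complex}
Let $\kappa=\kappa_1+i\kappa_2$ with $\kappa_1\ge1$ and $|\kappa|\le2k$. Then $\|\one_F(\kappa^2-\cL)^{-1}\psi\|\le e^{-\kappa_1/2+CE}$.
\end{lem}

\begin{proof}
Let $\vartheta$ be $\theta$ clipped to $[0,1/2]$. Put $\gamma=C_2\delta k\le1/2$, where $C_2$ is chosen below, and put $\xi=(1-\gamma)\kappa_1$. For a unit vector $u$, consider $Z=-\langle e^{\xi\vartheta}u,\cL e^{-\xi\vartheta}u\rangle$. Write $\mu(x,x')=\nu\pi(x)P(x,x')$ and $s=\xi(\vartheta(x')-\vartheta(x))$. Then
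\[
Z=\cE(u)-\sum\mu\,\bar u(x)u(x')(\cosh s-1)+\sum\mu\,\bar u(x)u(x')\sinh s .
\]
Since $\mu$ is symmetric, the first sum is real and the second is imaginary. Let $X=\frac12\sum\mu\,|u(x)|^2\sinh^2s$. Using $\cosh s-1\le\frac12\sinh^2s$, the identity $\im(\bar u(x)u(x'))=\im(\bar u(x)(u(x')-u(x)))$, and Cauchy--Schwarz, we get
\[
\re Z\ge\cE(u)-X,\qquad|\im Z|\le2\sqrt{\cE(u)X}.
\]

We have $|s|\le2k\delta$, and $s=0$ unless $\theta(x)$ is within $\delta$ of $[0,1/2]$. On the corresponding cells, Lemma~\ref{l:cov}, applied to $\Gamma-\pi_Q[\Gamma]$ and $|u|$, gives
\[
\pi_Q[\Gamma|u|^2]\le(1+B\delta)\,\pi_Q[|u|^2]+4\delta\sqrt{\cE_Q(u)\,\pi_Q[|u|^2]}.
\]
Summing over cells, $X\le\xi^2\bigl(1+C\delta k+C\delta\sqrt{\cE(u)}\bigr)$.

Now use $2|\kappa_2|\sqrt{\cE(u)X}\le\xi\cE(u)+\kappa_2^2X/\xi$. This gives
\begin{align*}
\frac{\re\bigl[\bar\kappa(Z+\kappa^2)\bigr]}{\kappa_1}
&\ge\gamma\,\cE(u)+|\kappa|^2\Bigl(1-\frac{X}{(1-\gamma)\kappa_1^2}\Bigr)\\
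&\ge\gamma\,\cE(u)+|\kappa|^2\bigl(\gamma-C\delta k-C\delta\sqrt{\cE(u)}\bigr).
\end{align*}
Since $|\kappa|^2\sqrt{\cE(u)}\le k(|\kappa|^2+\cE(u))$, the right side is at least $\delta k|\kappa|^2$ if $C_2=2C+1$. Hence $|Z+\kappa^2|\ge\delta k$ for every unit vector $u$.

Let $f=(\kappa^2-\cL)^{-1}\psi$, and apply this bound to $u=e^{\xi\vartheta}f/\|e^{\xi\vartheta}f\|$. It gives
\[
\delta k\,\|e^{\xi\vartheta}f\|\le\|e^{\xi\vartheta}\psi\|\le e^{2k/B},
\]
so $\|e^{\xi\vartheta}f\|\le e^{CE}$. Finally, $\vartheta=1/2$ on $F$, and $\kappa_1-\xi\le2\gamma k=O(E)$.
\end{proof}

\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Proposition~\ref{p:cross}]
Let $u$ be the unit vector in the direction of $\one_F(k^2-\cL)^{-1}\psi$. The function
\[
\Psi(\kappa)=e^{\kappa/2}\,\langle u,(\kappa^2-\cL)^{-1}\psi\rangle
\]
is analytic for $\re\kappa>0$. Consider the half-disc $\{\re\kappa\ge1,\ |\kappa-1|\le2(k-1)\}$. On it, $|\Psi|\le e^{CE}$ by Lemma~\ref{l:complex}. At the interior point $k$, we have $|\Psi(k)|\ge e^{-CE}$ by Lemma~\ref{l:real}.

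Let $J$ be the boundary segment $\{1+i\kappa_2:\ -2(k-1)\le\kappa_2\le-(k-1)\}$. By scale invariance, the harmonic measure of $J$ seen from $k$ is an absolute positive constant. By Lemma~\ref{l:two}, some $\kappa\in J$ satisfies $|\Psi(\kappa)|\ge e^{-CE}$.

For this $\kappa$ we have $|e^{\kappa/2}|=e^{1/2}$ and $\im\kappa^2=2\kappa_2\le-1$. Therefore
\[
(\kappa^2-\cL)^{-1}=i\int_0^\infty e^{-it\kappa^2}e^{it\cL}\,dt,\qquad|e^{-it\kappa^2}|\le e^{-t}.
\]
As $u$ is supported in $F$, we conclude that $|\Psi(\kappa)|\le e^{1/2}\int_0^\infty e^{-t}\|\one_Fe^{it\cL}\psi\|\,dt$.
\end{proof}

\section{The Classical Lower Bound}\label{s:lower}

\subsection{Construction and Main Result}

Fix a smooth function $\varphi:\R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. Define an entropy profile and an energy profile by
\[
s(z)=n\varphi(8z-2),\qquad U(z)=-2n\varphi(8z)-3n\varphi(16z-7).
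\]
The free energy will be $A=U-s$, up to a constant. It has a starting well at $0$, an entropic well in $[1/8,3/8]$, and a deepest well in $[3/8,1/2]$.

\paragraph{The graph.}
Let $N=L^2\lceil e^{2n}\rceil$. Put $e_i=2\lceil Ne^{s((i+1/2)/L)}\rceil$ for $-2L\le i<2L$, and $e_i=0$ otherwise. For $|i|\le2L$, layer $i$ has $N_i=e_{i-1}+e_i$ vertices.

Let $\sigma_0$ be a uniformly random perfect matching of all the vertices, with exactly $e_i$ edges between layers $i$ and $i+1$. Let $\sigma_1,\dots,\sigma_m$ be independent, each consisting of a uniformly random perfect matching inside every layer. Here $m=\lceil C(n+\log L)\rceil$.

Each vertex has a label of $\ell=O(n+\log L)$ bits. Vertices in layers $i\le L/8$ are \emph{public}: their labels start with $0$ and encode the layer and the index within it. The other vertices receive distinct, uniformly random labels that start with $1$. We take $2^{\ell-2}$ to be at least $e^n$ times the number of vertices.

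\paragraph{The energy.}
A string is a triple $(w,j,p)$, where $w\in\{0,1\}^\ell$, $0\le j\le m$, and $p$ is a word of at most $\ell$ bits. It is \emph{legal} if $w$ is the label of a vertex $u$ and $p$ is a prefix of the label of $\sigma_j(u)$. If $u$ is in layer $i$, we set $\theta=i/L$ and $V=U(i/L)$. Illegal strings have $V=\infty$. Each vertex has $M=(m+1)(\ell+1)$ legal states.

\paragraph{The chain.}
The moves are: append a bit to $p$, or delete its last bit; change $j$ by $\pm1$ if $p$ is empty; and exchange $w$ and $p$ if $p$ has length $\ell$. The exchange with $j=0$ is \emph{slow}, and is proposed at rate $\nu_0=4L^2M$. All other moves are \emph{fast}, and are proposed at rate $\nu_1=40L^4M^4$. A move $x\to x'$ is accepted with probability $1/(1+e^{V(x')-V(x)})$. This defines a generator $\cL$ that is reversible for $e^{-V}$. Each string has at most four moves, so we may take $\nu=4\nu_1$ and $P=I+\cL/\nu$.

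\begin{proposition}\label{p:hard}
If $C_0$ is large enough, then the following hold.
\begin{enumerate}
\item With probability at least $1/2$, the chain satisfies item 1 of Theorem~\ref{t:lower}.
\item A classical algorithm with $q\ge1$ queries to $V$ outputs a state with $\theta\ge3/8$ with probability $O(qe^{-n})$, over the construction and its own coins.
\end{enumerate}
\end{proposition}

\subsection{Verifying the Assumptions}

Use the intervals of length $\delta=1/L$ centered at the points $i/L$, so that the cells are the layers. Implied constants below do not depend on $C_0$.

\begin{lem}[Fast fibers]\label{l:expander}
With probability at least $1/2$, every cell satisfies the Poincar\'e inequality with $\tau=1/(L^2M)^2$.
\end{lem}

\begin{proof}
On mean-zero functions on layer $i$, we have $\mathbb E\sigma_j=-1/(N_i-1)$ and $\|\sigma_j-\mathbb E\sigma_j\|\le2$ for $j\ge1$. By Lemma~\ref{l:hoeffding}, the average of $\sigma_1,\dots,\sigma_m$ has an eigenvalue above $1/2$ on this space with probability at most $N_ie^{-m/128}$. By the choice of $m$, with probability at least $1/2$ this happens in no layer. Then every function $f_0$ on the vertices of a layer satisfies
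\begin{equation}\label{e:exp}
\Var(f_0)\le\operatorname*{avg}_{u,\;j\ge1}|f_0(u)-f_0(\sigma_ju)|^2 .
\end{equation}

Let $f$ be a function on a cell. Let $f_0(u)$ be its value at the \emph{base state} of $u$, which has $j=0$ and $p$ empty. Let $D(u)$ be the sum of $|f(x')-f(x)|^2$ over legal fast moves from states $x$ of $u$. Fast moves are accepted with probability $1/2$, so $\cE_Q(f)=\frac{\nu_1}{4M}\operatorname{avg}D$.

Every state of $u$ is joined to its base state by fewer than $M$ fast moves among the states of $u$. Hence $|f-f_0(u)|^2\le MD(u)$ on those states. Similarly, $|f_0(u)-f_0(\sigma_ju)|^2\le2M(D(u)+D(\sigma_ju))$ for $j\ge1$. By \eqref{e:exp},
\[
\Var_{\pi_Q}(f)\le2M\operatorname{avg}D+2\Var(f_0)\le10M\operatorname{avg}D=\frac{40M^2}{\nu_1}\,\cE_Q(f).\qedhere
\]
\end{proof}

\begin{lem}[Averages and coupling]\label{l:verify}
Assumption~\ref{a:reg} holds with $a=1$ and $A=U-s+\mathrm{const}$. Items 1 and 3 of Assumption~\ref{a:slow} hold with the above $\tau$, and the coupling is uniformly weak.
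\end{lem}

\begin{proof}
The first three derivatives of $A$ are $O(n)$, which gives Assumption~\ref{a:reg}.

Let $z=i/L$ with $|z|\le3/2$. The mass of layer $i$ is proportional to $N_ie^{-U(z)}=4Ne^{s(z)-U(z)}(1+O(n/L))$. This fixes the constant in $A$ and gives the first condition in item 1.

Only slow moves change $\theta$. The fraction of states in the layer that have a slow move upward is $e_i/(MN_i)$, and the fraction with one downward is $e_{i-1}/(MN_i)$. So the averaged rates of moving up and down are
\[
4L^2\cdot\frac12\Bigl(1\pm\frac{s'(z)}{2L}\Bigr)\cdot\frac12\Bigl(1\mp\frac{U'(z)}{2L}\Bigr)+O(n^2)=L^2\mp\frac L2A'(z)+O(n^2).
\]
Hence $\pi_Q[\Gamma]=1+O(n^2/L^2)$ and $\pi_Q[b]=-A'(z)+O(n^2/L)$. Item 1 follows for large $C_0$.

Finally, $|b|\le4LM$ and $0\le\Gamma\le2M$ at every state. So $\sqrt\tau\,|b-\pi_Q[b]|\le8/L\le B\delta$ and $\sqrt\tau\,|\Gamma-\pi_Q[\Gamma]|\le2/L^2\le\delta$.
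\end{proof}

\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Proposition~\ref{p:hard}]
\emph{Part 1.} The steps of $\theta$ have length at most $\delta$, and $\theta$ is constant on cells. On the event of Lemma~\ref{l:expander}, the chain is irreducible and both assumptions hold. The weight $e^{s-U}$ equals $e^{3n}$ on an interval of length $1/16$ inside $[3/8,1/2]$, and is at most $e^{2n}$ outside $[3/8,1/2]$. This gives the claim about $\pi$.

\emph{Part 2.} We give the algorithm a stronger oracle. On input $(w,j)$, it either reports that $w$ is not a label, or returns the label of the $\sigma_j$-partner together with the energies of both vertices. One such query answers one query to $V$. We count the output as a further query, and bound the probability that the algorithm ever sees a vertex in a layer $i\ge3L/8$. We may assume that $q\le e^n$, and that the algorithm never queries a matching edge that it already knows.

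Reveal the matchings and labels as they are queried. A string that starts with $1$ and has not been returned before is a label with probability $O(e^{-n})$. Every other successful query is at a vertex $u$ that is public or already seen, say in layer $i$. Condition on everything revealed so far, including the layers of the vertices seen. If $j\ge1$, the partner of $u$ is uniform among the other vertices of layer $i$ that are not yet matched by $\sigma_j$. If $j=0$, it lies in layer $i+1$ or $i-1$ with probabilities proportional to the numbers of unrevealed edges to those layers, and is uniform among the unmatched vertices there.

All nonzero $e_i$ are at least $N$. So, except with probability $O(q^2/N+qe^{-n})=O(qe^{-n})$, we can couple the interaction with the following \emph{tree game}. Guessed labels are always invalid. Every other query creates a new vertex, a child of the queried one. The child is in the same layer if $j\ge1$. If $j=0$, its layer is drawn independently from the kernel
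\[
R(i,i+1)=e_i/N_i,\qquad R(i,i-1)=e_{i-1}/N_i .
\]
The vertices seen form a forest with public roots. A non-public vertex is shown as a fresh random label together with its energy.

Call a vertex \emph{deep} if it, or one of its ancestors, lies in layer $L/4$. To succeed, the algorithm must create a deep vertex in layer $3L/8$. Until some deep vertex lies in layer $L/8$ or $3L/8$, every deep vertex is shown as a fresh random label with energy $0$. So the probability that this ever happens is unchanged if we show all deep vertices in that way, whatever their layers.

In this modified game, the transcript and the shape of the forest do not depend on the steps of $R$ taken below the first deep vertex of each branch. We may therefore draw those steps after the game ends. The layer of each deep vertex then has law $R^t(L/4,\cdot)$ for some $t\ge0$. The kernel $R$ is reversible with respect to $(N_i)$, so
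\[
R^t(L/4,i)\le N_i/N_{L/4}=O(e^{-n})\qquad\text{for }i\in\{L/8,\,3L/8\}.
\]
A union bound over the at most $q+1$ created vertices completes the proof.
\end{proof}

\section{Proof of Main Theorem}

The matrix $D$ is the block of $O_P^\dagger\,\mathrm{SWAP}\,O_P$ on which the second register is $|0\rangle$. By Lemma~\ref{l:sim}, we can therefore apply $e^{-itH}$ with error $\epsilon'$ using $O(1+\nu t+\log(1/\epsilon'))$ walk queries.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The hypotheses give $v\ge K$ and $v\delta\le1$, so Proposition~\ref{p:transport} applies. After step 2, the state is the unit vector $\psi_0$ proportional to $(\alpha_0e^{i\Phi_0})\circ\theta$. It differs from $G_0$ only by normalization and by the factor $e^{A(\theta)/2}$. On the support of $\alpha_0$, the function $A$ varies by at most $2B\rho r$. Hence $\|\psi_0-G_0\|\lesssim B\rho r+v\delta$, and
\[
\bigl\|e^{iT\cL}\psi_0-G_T/\|G_T\|\bigr\|\lesssim B\rho r+K/v+v\sqrt\delta .
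\]
Take $v=CK/\epsilon$ with $C$ large, and then take $c$ small. The distance above is then at most $\epsilon/2$.

Measuring $G_T/\|G_T\|$ gives exactly $\pi^\flat_{y,r}$. The total variation distance between the outcome distributions of two unit vectors is at most the distance between the vectors. It remains to simulate step 3 with error $O(\epsilon)$, which has the stated cost because $T\le1/v$. Step 2 evaluates $\theta$ once, and once more to erase the value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Apply Theorem~\ref{t:main} with $\rho=\epsilon/(2B)$ and $r=c\,\epsilon/B\le1/4$. Then $K\lesssim(B/\epsilon)^3$, so the hypotheses hold once the constant in the bound on $\delta$ is small enough. The ratio of $\pi^\flat_{y,r}$ to $\pi_{y,r}$ is $1+O(Br)=1+O(\epsilon)$, which proves item 1.

By \eqref{e:norms} with $q=1/r$, the normalizing constant of $\pi^\flat_{y,r}$ is $1+O(\delta/r)=1+O(\epsilon)$. Draw $y$ from a density $p$ on $\{|y|\le3/4\}$. The output is then within $\epsilon$ of the distribution
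\begin{equation}\label{e:mix}
(1+O(\epsilon))\,\pi(x)\,e^{A(\theta(x))}\int p(y)\,\chi_{y,r}(\theta(x))^2\,dy .
\end{equation}
We may assume that $\epsilon$ is small. If $|\theta(x)|\le1/2$, the integral is an average of $p$ over the ball of radius $r$ about $\theta(x)$.

For item 2, let $p$ be uniform. For $|z|\le1/2$, the cells over the ball of radius $1/(2B)$ about $z$ have total mass at least a constant times $B^{-d}e^{-A(z)}$. So $e^{A(z)}\gtrsim B^{-d}$, and \eqref{e:mix} is at least $cB^{-d}\pi(x)$ on $\{|\theta|\le1/2\}$.

For item 3, let $p\propto e^{-A}$. Its normalizing constant is at most $1+O(B\delta)$, by item 1 of Assumption~\ref{a:slow}. So \eqref{e:mix} is at least $(1-O(\epsilon))\pi(x)$ on $\{|\theta|\le1/2\}$, a set of $\pi$-mass at least $1-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:const}]
The success probability is $\int_0^\infty e^{-t}\|\one_Fe^{it\cL}\psi\|^2\,dt$. By Jensen's inequality and Proposition~\ref{p:cross}, it is at least $e^{-2CE}$, where $E=\eta^{1/3}B$. Simulating the evolution with error a small multiple of $e^{-2CE}$ takes $O(\nu t+B)$ walk queries.
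\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Condition the construction on the event of Lemma~\ref{l:expander}. This at most doubles the success probability of any algorithm, so items 1 and 3 follow from Proposition~\ref{p:hard}.

For item 2, a row of $P$ is determined by five values of $V$, so a walk query takes $O(1)$ queries. On the patch, $\theta$ is read from the public label. A quantum sample of a distribution of the form $\pi\cdot f(\theta)$ supported in the patch is prepared as follows. Form the explicit superposition over the public vertex $u$, the index $j$ and the length of $p$. Find the label of $\sigma_j(u)$ bit by bit with $\ell$ queries, copy its prefix into $p$, and uncompute. This takes $O(\ell)=O(L)$ queries.
\end{proof}

\appendix
\section{Appendix}

\begin{lem}[Covariance with a square]\label{l:cov}
If $\Var_{\pi_Q}\le\tau\,\cE_Q$, then for real functions $h$ and $\zeta$ on $\Sigma_Q$,
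\[
\bigl|\pi_Q[h\zeta^2]-\pi_Q[h]\,\pi_Q[\zeta^2]\bigr|\le4\max|h|\,\sqrt{\tau\,\cE_Q(\zeta)\,\pi_Q[\zeta^2]}.
\]
\end{lem}

\begin{proof}
With $\zeta_0=\pi_Q[\zeta]$, the left side equals $\bigl|\pi_Q[(h-\pi_Q[h])(\zeta-\zeta_0)(\zeta+\zeta_0)]\bigr|$. Bound the first factor by $2\max|h|$, and apply Cauchy--Schwarz and the Poincar\'e inequality.
\end{proof}

\begin{lem}[Hamiltonian simulation \cite{LC19}]\label{l:sim}
Suppose that a Hermitian matrix $D$ is the block of a unitary on which an auxiliary register is $|0\rangle$. Then $e^{isD}$ can be implemented with error and failure probability at most $\epsilon$, using $O(1+|s|+\log(1/\epsilon))$ controlled applications of that unitary and its inverse.
\end{lem}

\begin{lem}[Two-constants theorem {\cite[Section 4.3]{Ran95}}]\label{l:two}
Let $\Psi$ be analytic near a closed half-disc, with $|\Psi|\le M_1$ on the half-disc and $|\Psi|\le M_2$ on a boundary segment $J$. If $J$ has harmonic measure $\omega$ seen from an interior point $\kappa$, then $|\Psi(\kappa)|\le M_2^{\omega}M_1^{1-\omega}$.
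\end{lem}

\begin{lem}[Matrix Hoeffding inequality {\cite[Theorem 1.3]{Tro12}}]\label{l:hoeffding}
Let $X_1,\dots,X_m$ be independent, mean-zero, Hermitian $N\times N$ random matrices with $\|X_j\|\le R$. Then for $t\ge0$,
\[
\Pr\Bigl[\lambda_{\max}\Bigl(\sum_jX_j\Bigr)\ge t\Bigr]\le N\exp\bigl(-t^2/(8mR^2)\bigr).
\]
\end{lem}

\end{document}
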